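\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newtheorem{lemma}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{defin}{Definition}

\begin{document}
\title{Poisson-Lie structures\\ on the external algebra of a simple Lie group\\ and their quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Graded Poisson-Lie structures on the external algebra of a complex simple group $G$ are studied for an arbitrary non-triangular $r$-matrix, with no bound on the degree of the brackets. If $G$ is not of type $A$, there are exactly two such structures up to a covariant change of the odd generators. Both can be quantized. The same holds in type $A$ for the structures whose bracket of one-forms has a constant term. Structures without a constant term exist only in type $A$. On $SL(N)$, $N\ge3$, we find and quantize four quartic ones which are not equivalent to the known quadratic ones. Thus each of these quantum groups has a bicovariant $\mathbb Z_2$-graded algebra of forms of the classical dimension.
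\end{abstract}

\newpage

\section{Introduction}

The bicovariant differential calculi \cite{Wor} on the standard simple quantum groups have more one-forms than the classical group has. One may therefore ask whether the algebra of forms itself, without the operator $\mathbf d$, has a bicovariant deformation of the classical size. The semiclassical limit of such a deformation is a $\mathbb Z_2$-graded Poisson bracket on forms which extends the Sklyanin bracket and respects left and right translations. It is called a graded Poisson-Lie structure.

Aref'eva, Arutyunov and Medvedev \cite{AAM} classified the degree-preserving structures on $SL(2)$. They found two, showed that neither is compatible with $\mathbf d$, and quantized both. In \cite{AAM2} they obtained four quadratic structures on $SL(N)$, whose quantum relations also appear in \cite{IP,FP}. Arutyunov and Medvedev \cite{AM} found the general covariant bracket of two one-forms, which contains terms of all even degrees. They solved the Jacobi identity for $GL(N)$ and $SL(N)$ with terms of degree $0$ and $2$, and asked whether solutions exist for other groups. For $SO(N)$ and $Sp(N)$ and degree-preserving brackets the answer is negative \cite{AIP}. Beggs and Majid \cite{BM} studied the obstruction to compatibility with $\mathbf d$ for general simple groups.

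In this paper we treat the full $\mathbb Z_2$-graded problem, for every simple group and every non-triangular $r$-matrix. We prove that there are exactly two brackets between forms and functions, even when nonlinear terms are allowed. We then prove that a bracket of forms with a nonzero constant term is unique up to a change of generators, and that outside type $A$ the constant term cannot vanish. This gives a complete classification for the orthogonal, symplectic and exceptional groups, and answers the question of \cite{AM} affirmatively. All these structures are quantized. For $SL(N)$, $N\ge 3$, one class is left partly open. We determine the quadratic part of every structure without a constant term and construct new examples, but we do not classify the higher terms.

Several of our tools are known. The explicit bracket of Lemma 3 is the exponentiation of Alekseev, Kosmann-Schwarzbach and Meinrenken \cite{AKM}, applied to the odd moment map of Kostant and Sternberg \cite{KS}. Alekseev and Krutov \cite{AK} studied this construction for modules $V$ with $\Hom_\g(\Lambda^3V,S^3V)=0$, a condition which the adjoint module satisfies only for $sl(2)$. In the quantization we pass through a quasi-associative product, as in \cite{DGS}, and use an associator as a dynamical twist, an idea of Enriquez and Etingof \cite{EE}. Drinfeld twists were applied to covariant Clifford algebras by Fiore \cite{Fi}.

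Section 2 contains the definitions and the classification, and Section 3 the quantization. Section 4 discusses some consequences. Three auxiliary arguments are placed in the Appendix.

\section{Graded Poisson-Lie structures associated with a simple group}

\subsection{Definitions}

Let $G$ be a connected complex simple algebraic group, $\g$ its Lie algebra and $\A=\mathbb C[G]$. Let $e_i$ be an orthonormal basis for a nondegenerate invariant form $(\,,)$ on $\g$. Summing over repeated indices, put
$$
t=e_i\otimes e_i,\qquad f_{ijk}=([e_i,e_j],e_k),\qquad \varphi=f_{ijk}\,e_i\otimes e_j\otimes e_k .
$$
A Poisson-Lie structure on $G$ is given by a skew tensor $r\in\g\otimes\g$ for which
$$
C(r)=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]
$$
is a multiple of $\varphi$. We assume throughout that $r$ is non-triangular, i.e.\ $C(r)\neq0$, and scale the form so that $C(r)=-\varphi$. Then $r_\pm=r\pm t$ solve the classical Yang-Baxter equation. For $sl(N)$ we also rescale $r$ so that $(x,y)=\tr xy$.

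Let $\theta=\theta^ie_i$ be the right-invariant Maurer-Cartan form. Put $\theta(x)=(x,\theta)$ and $\theta^2=\frac12\theta^i\theta^j[e_i,e_j]$. For a matrix group $\theta^2$ is the matrix square. The $\theta^i$ generate a Grassmann algebra $\Omega=\bigoplus\Omega^k$, and the external algebra of $G$ is $\M=\A\otimes\Omega$. Left and right translations give two commuting actions of $\g$ on $\M$ by even derivations:
\begin{align*}
(x^Lf)(g)&=\tfrac{d}{ds}f(e^{-sx}g)\big|_{s=0}, & x^L\theta(y)&=\theta([x,y]),\\
(x^Rf)(g)&=\tfrac{d}{ds}f(ge^{sx})\big|_{s=0}, & x^R\theta(y)&=0 .
\end{align*}
We write $xu$ for $x^Lu$. The corresponding coactions are $\Delta_L:\M\to\A\otimes\M$ and $\Delta_R:\M\to\M\otimes\A$. On $\A$ both equal the coproduct.

A \emph{bracket} is a parity-preserving, graded skew-symmetric bilinear operation $\Pi$ with
$$
\Pi(uv,w)=u\,\Pi(v,w)+(-1)^{|v||w|}\Pi(u,w)\,v .
$$
Identities for general elements will be written as for even ones, the signs being supplied by the Koszul rule. The Jacobiator
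$$
\Jac_\Pi(u,v,w)=\Pi(\Pi(u,v),w)+\text{cyclic}
$$
is a derivation in each argument, so it can be computed on generators.

Put $r^L(u,v)=r^{ij}(e_i^Lu)(e_j^Lv)$, and define $r^R$, $r_\pm^L$, $\varphi^L$, $\varphi^R$ in the same way. The Sklyanin bracket on $\A$ is $r^L-r^R$, or $\{T_1,T_2\}=[r,T_1T_2]$ for the matrix $T$ of a representation.

\begin{defin}
A graded Poisson-Lie structure \cite{AAM,AM} is a bracket on $\M$ which satisfies the Jacobi identity, restricts to the Sklyanin bracket on $\A$, and makes $\Delta_L$ and $\Delta_R$ Poisson maps. Two structures are equivalent if they are related by $\mathrm{id}\otimes\psi$, where $\psi$ is a parity-preserving $G$-equivariant automorphism of the algebra $\Omega$.
\end{defin}

The $r$-matrix can be removed from the problem by the usual passage to quasi-Poisson brackets (cf.\ \cite{AM,DGS,AKM}).

\begin{lemma}
The bracket $\{\,,\}=r^L-r^R+\Pi$ is a graded Poisson-Lie structure if and only if $\Pi$ is left and right invariant, $\Pi(\A,\A)=0$, and
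\begin{equation}\label{jac}
\Jac_\Pi+\varphi^L+\varphi^R=0 .
\end{equation}
\end{lemma}

\emph{Proof.} We have $(x^L\otimes1)\Delta_L=\Delta_Lx^L$ and $(x^R\otimes1)\Delta_L=-(1\otimes x^L)\Delta_L$. Hence $\{\Delta_Lu,\Delta_Lv\}$ is the sum of $\Delta_Lr^L(u,v)$ and of the bracket $\{\,,\}-r^L$ taken in the second tensor factor. So $\Delta_L$ is Poisson exactly when $\{\,,\}-r^L$ is left invariant. Likewise $\Delta_R$ is Poisson exactly when $\{\,,\}+r^R$ is right invariant. Since $r^R$ is left invariant and $r^L$ is right invariant, these conditions say that $\Pi$ is invariant on both sides.

The expression $r^L(r^L(u,v),w)$ is given by the tensor $(r_{13}+r_{23})r_{12}$, whose cyclic sum is $-C(r)$. Thus $\Jac_{r^L}=\varphi^L$, and similarly $\Jac_{-r^R}=\varphi^R$. For a left invariant bracket $\Pi'$, the mixed terms of $\Jac_{r^L+\Pi'}$ are the cyclic sum of
\begin{equation}\label{mixed}
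r^{ij}\big[\Pi'(e_iu,w)\,e_jv+e_iu\,\Pi'(e_jv,w)+\Pi'(e_iu,v)\,e_jw+\Pi'(u,e_iv)\,e_jw\big].
\end{equation}
In this sum the first term cancels the fourth and the second cancels the third. The same holds on the right, which gives (\ref{jac}). $\square$

\medskip
On three functions (\ref{jac}) holds automatically, since $\varphi^L=-\varphi^R$ on $\A$.

\subsection{$\{\theta,f\}$ brackets}

The right invariant elements of $\M$ form $\Omega$, and the $e_i^L$ are a basis of the $\A$-module of vector fields. So an invariant $\Pi$ restricts to a $G$-invariant bracket $\pi$ on $\Omega$, and
$$
\Pi(\omega,f)=(D_i\omega)(e_if),\qquad \omega\in\Omega,\ f\in\A,
$$
where the $D_i$ are even derivations of $\Omega$. They need not preserve the degree. With $D_x=(x,e_i)D_i$, left invariance reads
\begin{equation}\label{D1}
[x^L,D_y]=D_{[x,y]} .
\end{equation}
Next,
\begin{align*}
\Jac_\Pi(\omega,f,f')&=-([D_i,D_j]\omega)(e_if)(e_jf'),\\
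\varphi^L(\omega,f,f')&=([e_i,e_j]\omega)(e_if)(e_jf').
\end{align*}
So for one form and two functions (\ref{jac}) is equivalent to
\begin{equation}\label{D2}
[D_x,D_y]=[x,y]^L\quad\text{on }\Omega .
\end{equation}

By (\ref{D1}) and (\ref{D2}), the maps $x\mapsto D_x^\pm=\frac12(x^L\pm D_x)$ are two commuting actions of $\g$ on $\Omega$. Even derivations preserve the ideal $I=\bigoplus_{k>0}\Omega^k$ and its powers. Hence $I/I^2$ is a $\g\oplus\g$-module whose restriction to the diagonal is the adjoint module. It is therefore irreducible, of the form $V_+\otimes V_-$.

Suppose that both factors are nontrivial. Then each $\End V_\pm$ contains $\mathbb C\oplus\g$, so the diagonal invariants in $\End V_+\otimes\End V_-$ have dimension at least $2$. This contradicts Schur's lemma. Thus one of the two actions maps $I$ to $I^2$, and hence $I^k$ to $I^{k+1}$. Its image is a nilpotent quotient of $\g$, so it is zero. We conclude that $D_x=\pm x^L$, and both choices satisfy (\ref{D1}) and (\ref{D2}).

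For two forms and one function, the left side of (\ref{jac}) is
\begin{multline*}
\big[D_k\pi(\omega,\omega')-\pi(D_k\omega,\omega')-\pi(\omega,D_k\omega')\\
-f_{ijk}(D_i\omega)(D_j\omega')+f_{ijk}(e_i\omega)(e_j\omega')\big]\,e_kf .
\end{multline*}
This vanishes for $D_x=\pm x^L$ and any invariant $\pi$. Only the equation for three forms remains. Call a bracket $\pi$ on $\Omega$ \emph{quasi-Poisson} if it is $G$-invariant and
\begin{equation}\label{qp}
\Jac_\pi=-\varphi^L .
\end{equation}
We have proved the following.

\begin{lemma}
The graded Poisson-Lie structures on $\M$ are exactly the brackets
\begin{equation}\label{gen}
\{\omega,f\}=r_\pm^L(\omega,f),\qquad \{\omega,\omega'\}=r^L(\omega,\omega')+\pi(\omega,\omega'),
\end{equation}
where the sign and the quasi-Poisson bracket $\pi$ are chosen independently.
\end{lemma}

In matrix form $\{\theta_1,T_2\}=[r_\pm,\theta_1]T_2$. For $SL(2)$ these are the types I and II of \cite{AAM}. An equivalence keeps the sign and replaces $\pi$ by $\pi^\psi(u,v)=\psi^{-1}\pi(\psi u,\psi v)$.

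\subsection{$\{\theta,\theta\}$ brackets}

Write $\pi=\pi_0+\pi_2+\pi_4+\dots$, where $\pi_k$ sends two generators to $\Omega^k$. By invariance,
$$
\pi_0(\theta(x),\theta(y))=c\,(x,y),\qquad c\in\mathbb C .
$$
We call the structure \emph{nondegenerate} if $c\ne0$ and \emph{degenerate} if $c=0$. An equivalence has the form $\theta\mapsto\lambda\theta+\dots$ with $\lambda\neq0$, and it multiplies $c$ by $\lambda^2$.

On generators, $\pi$ and both sides of (\ref{qp}) are symmetric. It is therefore enough to take all arguments equal to $\theta(p)$, $p\in\g$. We write $\pi(p)=\pi(\theta(p),\theta(p))$.

Let $c\neq0$. The elements
\begin{equation}\label{mu}
\mu_x=\frac1{2c}\,\theta([x,e_i])\,\theta^i
\end{equation}
satisfy $\pi_0(\mu_x,\theta(y))=\theta([x,y])$. Hence $\pi_0(\mu_x,\omega)=x\omega$ for all $\omega$. Put $\mu_i=\mu_{e_i}$ and $\mu=\mu_ie_i=-\theta^2/c$, and define
\begin{equation}\label{rho}
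\rho=\rho^{ij}e_i\otimes e_j=e_i\otimes\nu(\ad\mu)e_i,\qquad
\nu(z)=\frac1z-\coth z=-\frac z3+\frac{z^3}{45}-\dots
\end{equation}
The $\mu_i$ are even and nilpotent, so the series terminates. The tensor $\rho$ is skew because $\nu$ is odd. Alekseev and Meinrenken \cite{AlM} proved that (\ref{rho}), as a formal series in independent variables $\mu_i$, solves the modified dynamical Yang-Baxter equation. In our normalization it reads
\begin{equation}\label{cdybe}
\sum_{\rm cyclic}\frac{\partial\rho}{\partial\mu_k}\otimes e_k+C(\rho)=-\varphi .
\end{equation}

\begin{lemma}
For every $\g$ and every $c\ne0$ the bracket
\begin{equation}\label{expl}
\pi(\theta(x),\theta(y))=c\,(x,y)+\rho^{ij}\,\theta([e_i,x])\,\theta([e_j,y])
\end{equation}
is quasi-Poisson. Any two nondegenerate quasi-Poisson brackets on $\Omega$ are equivalent.
\end{lemma}

\emph{Proof.} The first statement is the argument of \cite{AKM}. We have $\pi=\pi_0+\rho^L$, which is invariant, and $\Jac_{\pi_0}=0$. Consider the terms of $\Jac_\pi$ linear in $\rho$. Those in which $\rho^{ij}$ is not differentiated cancel as in (\ref{mixed}). The others give the first term of (\ref{cdybe}), because $\pi_0(\rho^{ij},w)=(\partial\rho^{ij}/\partial\mu_k)\,e_kw$. Since $\rho^L$ is invariant, $\rho^L(\rho^L(u,v),w)$ is given by the tensor $\rho_{12}(\rho_{13}+\rho_{23})$, whose cyclic sum is $C(\rho)$. So (\ref{qp}) follows from (\ref{cdybe}).

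Now let $\pi$ and $\pi'$ be nondegenerate and quasi-Poisson. After rescaling $\theta$ in one of them we may assume that they have the same $c$. Suppose that they agree in degrees less than $k$, where $k\ge2$ is even, and put $\sigma(p)=\pi'_k(p)-\pi_k(p)$. On $\Omega$-valued polynomials in $p$ consider the equivariant operators
$$
\iota=p_i\frac{\partial}{\partial\theta^i},\qquad \kappa=\theta^i\frac{\partial}{\partial p_i}.
$$
Their anticommutator is multiplication by the total degree in $p$ and $\theta$. The component of degree $k-1$ of the equality $\Jac_{\pi'}=\Jac_\pi$ is $\pi_0(\sigma(p),\theta(p))=0$. Since $\pi_0(\theta(p),\cdot)=c\,\iota$, this says that $\iota\sigma=0$. Therefore
$$
\sigma=\iota\xi,\qquad \xi=\frac{\kappa\sigma}{k+2},
$$
where $\xi(p)\in\Omega^{k+1}$ is linear in $p$ and equivariant. Define $\psi(\theta(p))=\theta(p)+\xi(p)/2c$. Then
$$
\pi^\psi(p)=\pi(p)+\iota\xi(p)+\text{terms of degree greater than }k .
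$$
So $\pi^\psi$ is quasi-Poisson and agrees with $\pi'$ through degree $k$. The induction ends because $\Omega^k=0$ for $k>\dim\g$. $\square$

\medskip
We turn to $c=0$. For $\g=sl(N)$ define two invariant brackets by
\begin{equation}\label{beta}
\beta(\theta(x),\theta(y))=\tr\big((xy+yx)\theta^2\big),\qquad
\chi(\theta(x),\theta(y))=\tr(x\theta^2)\tr(y\theta^2).
\end{equation}
Both vanish for $N=2$. The choices $\pi=\pm\beta$ give the structures of \cite{AAM2}.

\begin{lemma}
A degenerate quasi-Poisson bracket exists if and only if $\g\cong sl(N)$. Any such bracket has $\pi_2=\pm\beta$. The brackets
\begin{equation}\label{quart}
\pi=\pm\beta+s\chi,\qquad s\in\mathbb C,
\end{equation}
are quasi-Poisson. For $N\ge3$ and $s\ne0$ they are not equivalent to $\beta$ or $-\beta$.
\end{lemma}

\emph{Proof.} For $c=0$ the cubic component of (\ref{qp}) is
\begin{equation}\label{cub}
\Jac_{\pi_2}=-\varphi^L ,
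\end{equation}
whatever the higher terms of $\pi$ are. Up to a nonzero factor, $\varphi^L(\theta(p),\theta(p),\theta(p))$ is the three-form
$$
(x,y,z)\mapsto\big([[p,x],[p,y]],[p,z]\big).
$$
If the rank of $\g$ is at least $2$, there are three roots with sum zero. For regular $p$ in the Cartan subalgebra the form is nonzero on their root vectors. Hence $\pi_2\neq0$.

But $\pi_2\in\Hom_\g(S^2\g,\Lambda^2\g)$. This space has dimension $1$ for $sl(N)$, $N\ge3$, and is zero otherwise (Appendix A). Donin used the same fact for brackets on the symmetric algebra \cite{Do}. So $\g\cong sl(N)$, and for $N=2$ we have $\pi_2=0=\beta$.

In Appendix B we verify that (\ref{quart}) satisfies (\ref{qp}). For $N\ge3$ it follows that $\beta\ne0$. Then $\pi_2=\lambda\beta$, and (\ref{cub}) gives $\lambda^2=1$. The last statement is also proved in Appendix B. $\square$

\medskip
Equivalences do not change $\pi_2$ when $c=0$. For $sl(2)$ every invariant bracket equals its constant term, since $\pi_2=0$ and $\Omega^4=0$. Lemmas 2, 3 and 4 now give the classification.

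\begin{theor}
Let $G$ be a connected complex simple group with a non-triangular Sklyanin bracket.
\begin{enumerate}
\item Up to equivalence there are exactly two nondegenerate graded Poisson-Lie structures on the external algebra of $G$. They are given by (\ref{gen}) and (\ref{expl}) with $c=1$.
\item If $G$ is not of type $A$, there are no other graded Poisson-Lie structures.
\item If $\g=sl(2)$, there are exactly two others, given by (\ref{gen}) with $\pi=0$.
\item If $\g=sl(N)$, $N\ge3$, every other structure has $\pi=\pm\beta$ modulo terms of degree at least $4$. The brackets $\pm\beta$ and $\pm\beta+\chi$, with the two signs in (\ref{gen}), give eight inequivalent degenerate structures.
\end{enumerate}
\end{theor}

The structures in part 3 are those of \cite{AAM}, where the constant term is absent from the ansatz.

\subsection{Differential Poisson structures}

A structure is called differential if $\mathbf d$ is a graded derivation of the bracket. More generally, let $\delta:\A\to\M$ be any derivation which commutes with left and right translations and satisfies
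\begin{equation}\label{leib}
\delta\{f,f'\}=\{\delta f,f'\}+\{f,\delta f'\}.
\end{equation}
Then $\delta f=\xi(e_i)\,e_if$ for an equivariant map $\xi:\g\to\Omega$. The part $r^L-r^R$ of the bracket satisfies (\ref{leib}) by itself, because $\delta$ commutes with $x^L$ and $x^R$. By Lemma 2, what is left is
$$
0=\Pi(\delta f,f')+\Pi(f,\delta f')=\mp2\,\xi([e_i,e_j])\,(e_if)(e_jf').
$$
Since $[\g,\g]=\g$, we get $\xi=0$. This extends the negative results of \cite{AAM,BM} to nonlinear brackets and to all bicovariant substitutes for $\mathbf d$.

\begin{theor}
For any graded Poisson-Lie structure on $\M$, the only bicovariant derivation $\A\to\M$ satisfying (\ref{leib}) is zero. In particular, none of the structures is differential.
\end{theor}

\section{Quantization}

By a quantization of a graded Poisson-Lie structure we mean a unital, associative, parity-preserving $\mathbb C[[h]]$-bilinear product on $\M_h=\M[[h]]$ such that:

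1) modulo $h$ it is the product of $\M$;

2) its graded commutator is $h\{\,,\}$ modulo $h^2$;

3) $\A_h=\A[[h]]$ is a subalgebra, and $\Delta_L$, $\Delta_R$ are algebra homomorphisms.

Tensor products are $h$-adically completed.

\begin{theor}
Every nondegenerate graded Poisson-Lie structure admits a quantization. So do the structures given by (\ref{gen}) and (\ref{quart}). In particular, unless $\g\cong sl(N)$ with $N\ge3$, every graded Poisson-Lie structure on the external algebra of $G$ can be quantized.
\end{theor}

\emph{Remark.} We use two published results. The first is the existence of a Drinfeld associator \cite{Dr}. This is a series $\Phi(X,Y)$ in noncommuting variables with $\Phi(X,0)=\Phi(0,Y)=1$ which satisfies the pentagon identity
\begin{equation}\label{pent}
\Phi_{1,2,34}\,\Phi_{12,3,4}=\Phi_{2,3,4}\,\Phi_{1,23,4}\,\Phi_{1,2,3}.
\end{equation}
Here $\Phi_{1,2,3}=\Phi(\tau_{12},\tau_{23})$, $\Phi_{12,3,4}=\Phi(\tau_{13}+\tau_{23},\tau_{34})$, and so on. The $\tau_{ab}=\tau_{ba}$ are subject only to $[\tau_{ab},\tau_{ac}+\tau_{bc}]=0$ and $[\tau_{ab},\tau_{cd}]=0$ for distinct indices.

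The second is the Etingof-Kazhdan quantization of $r_+$ \cite[Section 6]{EK}. For a suitable scaling of the variables of $\Phi$, there is a counital element $J=1+\frac h2r_++O(h^2)$ of $U(\g)^{\otimes2}[[h]]$ with
\begin{equation}\label{twist}
\Phi(ht_{12},ht_{23})\,J_{12,3}\,J_{1,2}=J_{1,23}\,J_{2,3}.
\end{equation}
Moreover, $H=U(\g)[[h]]$ with the coproduct $J^{-1}\Delta(\cdot)J$ is a quasitriangular Hopf algebra with $\mathcal R_+=J_{2,1}^{-1}e^{ht}J$. Then $\mathcal R_-=(\mathcal R_+)_{21}^{-1}$ is a second universal $R$-matrix, and $\mathcal R_\pm=1+hr_\pm+O(h^2)$.

\medskip
\emph{Proof. Step 1: reduction to $\Omega$.} Pair $\A$ with $U(\g)$ by $\langle f,u\rangle=(u^Lf)(e)$, and give $\A_h$ the product dual to the coproduct of $H$. We have $\langle x^Lf,u\rangle=\langle f,ux\rangle$ and $\langle x^Rf,u\rangle=-\langle f,xu\rangle$. So this product is a series of bidifferential operators, with commutator $h(r^L-r^R)+O(h^2)$. The coproduct of $\A$ remains a homomorphism, and the action $u\mapsto u^L$ makes $\A_h$ an $H$-module algebra. By duality, a left coaction of $\A_h$ on an algebra is a homomorphism exactly when the algebra is an $H$-module algebra.

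Suppose that $\Omega_h=\Omega[[h]]$ has a parity-preserving deformed product which makes it an $H$-module algebra. Write $\mathcal R_\pm=\sum\mathcal R'\otimes\mathcal R''$ and define on $\M_h=\A_h\otimes\Omega_h$
\begin{equation}\label{braided}
(f\otimes\omega)(f'\otimes\omega')=\sum f\,(\mathcal R''f')\otimes(\mathcal R'\omega)\,\omega' .
\end{equation}
This is the braided tensor product of two $H$-module algebras, so it is an associative $H$-module algebra \cite[Chapter 9]{Maj}. Hence $\Delta_L$ is a homomorphism. So is $\Delta_R$, because it is a homomorphism on $\A_h$, is trivial on $\Omega_h$, and commutes with the left action. Finally, (\ref{braided}) gives $[\omega,f]=hr_\pm^L(\omega,f)+O(h^2)$.

Thus $\M_h$ quantizes a graded Poisson-Lie structure with the prescribed sign. By Lemma 2 the semiclassical bracket of $\Omega_h$ is $r^L+\pi$ for a quasi-Poisson $\pi$. It remains to construct $\Omega_h$ for the required brackets $\pi$.

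\medskip
\emph{Step 2: the nondegenerate case.} Let $B$ be the Clifford algebra over $\mathbb C[[h]]$ with relations
$$
\theta(x)\theta(y)+\theta(y)\theta(x)=hc\,(x,y).
$$
Antisymmetrization identifies $B$ equivariantly with $\Omega[[h]]$. Formula (\ref{mu}), read in $B$, defines elements $\hat\mu_x$ with
\begin{equation}\label{qmu}
[\hat\mu_x,b]=h\,xb\quad(b\in B),\qquad[\hat\mu_x,\hat\mu_y]=h\hat\mu_{[x,y]} .
\end{equation}
The first identity is checked on generators, and the second is a special case of it.

Let $S$ be $B$ regarded as a left $B$-module, with action map $\ell:B\otimes S\to S$. On $B^{\otimes n}\otimes S$ put
$$
\tau_{ab}=h\,e_i^{(a)}e_i^{(b)}\quad(a,b\le n),\qquad \tau_{a,n+1}=e_i^{(a)}\hat\mu_i ,
$$
where $\hat\mu_i$ acts on $S$ by left multiplication. By (\ref{qmu}), $x\mapsto\hat\mu_x/h$ is an action of $\g$ on $S[h^{-1}]$, and $\ell$ is equivariant for it. For this action every $\tau_{ab}$ equals $ht_{ab}$. So the $\tau_{ab}$ satisfy the relations required in (\ref{pent}), while their definition contains no negative power of $h$.

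Give $\theta$ weight $1$ and $h$ weight $2$. The relations of $B$ are homogeneous, and each $\tau_{ab}$ raises the weight by $2$. The degree in $\theta$ is bounded, so every power series in the $\tau_{ab}$ converges $h$-adically. We may therefore define
\begin{equation}\label{m}
m(a\otimes b)=\ell(1\otimes\ell)\,\Phi(\tau_{12},\tau_{23})\,(a\otimes b\otimes1).
\end{equation}
The map $m:B\otimes B\to B$ is $\g$-equivariant, since it is built from invariant tensors. It has unit $1$, because $\tau_{12}$ vanishes when one of the first two factors is the trivial module. Modulo $h$ it is the exterior product, because then $\tau_{12}=0$. All operators in (\ref{m}) commute with right multiplications in $S$, so
\begin{equation}\label{mod}
\ell(m\otimes1)=\ell(1\otimes\ell)\,\Phi_{1,2,3}.
\end{equation}
Put $\ell_3=\ell(1\otimes\ell)(1\otimes1\otimes\ell)$. Applying (\ref{mod}) twice and using the equivariance of $m$ and $\ell$, we find on $B^{\otimes3}\otimes S$
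\begin{align*}
\ell\big(m(m\otimes1)\otimes1\big)&=\ell_3\,\Phi_{1,2,34}\,\Phi_{12,3,4},\\
\ell\big(m(1\otimes m)\otimes1\big)&=\ell_3\,\Phi_{2,3,4}\,\Phi_{1,23,4}.
\end{align*}
Compare these by (\ref{pent}) and evaluate at $1\in S$. The result is
$$
m(m\otimes1)=m(1\otimes m)\,\Phi(ht_{12},ht_{23}).
$$
By (\ref{twist}) the product
\begin{equation}\label{star}
a*b=m\big(J(a\otimes b)\big)
\end{equation}
is associative. It makes $\Omega[[h]]$ an $H$-module algebra, because $m$ is equivariant.

The difference between $\theta(x)*\theta(y)$ and the Clifford product has weight at least $4$, whereas $h\cdot1$ has weight $2$. So the quasi-Poisson bracket $\pi'$ of (\ref{star}) has constant term $c\,(x,y)$ and is nondegenerate. By Lemma 3, any nondegenerate $\pi$ equals $(\pi')^\psi$ for some $\psi$. The product $\psi^{-1}(\psi a*\psi b)$ then gives the required $\Omega_h$.

\medskip
\emph{Step 3: the brackets (\ref{quart}).} The algebra $\Omega_h$ involves only $\g$, so we may take $G=SL(N)$, with fundamental matrix $T$. On $\mathbb C^N\otimes\mathbb C^N$ we have $t=P-1/N$, where $P$ is the flip. So $e^{h/N}P\mathcal R_+$ is conjugate to $Pe^{hP}$. Let $R$ be the matrix of this rescaled braiding for the comodule $v_a\mapsto T_{ab}\otimes v_b$. It satisfies the braid relation and, with $q=e^h$,
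$$
RT_1T_2=T_1T_2R,\qquad R-R^{-1}=q-q^{-1},\qquad R=P\big(1+h(P-r)\big)+O(h^2).
$$
Following \cite{IP,AAM2}, let $E$ be generated by the $N^2$ entries of a matrix $\theta$ with relations
\begin{equation}\label{RE}
R\theta_1R\theta_1+\theta_1R\theta_1R^{-1}=0 .
\end{equation}
The coaction $\theta\mapsto T\theta T^{-1}$ conjugates the left side by $T_1T_2$, so $E$ is a comodule algebra. It is a flat deformation of the Grassmann algebra on $N^2$ generators (Appendix C). Expanding (\ref{RE}) gives
\begin{equation}\label{REcl}
\{\theta_1,\theta_2\}=r^L(\theta_1,\theta_2)-(\theta_1^2+\theta_2^2)P .
\end{equation}

Let $\partial$ be the odd derivation of the free algebra with $\partial\theta=1$, the unit matrix. It is equivariant, and it sends the left side of (\ref{RE}) to
$$
(R^2-1)\theta_1-R\theta_1(R-R^{-1})=0 .
$$
So $\partial$ acts on $E$, and $\partial^2=0$. Let $\zeta$ be the invariant element of degree one with $\partial\zeta=1$. Modulo $h$ it equals $\tr\theta/N$. The identity $b=\partial(\zeta b)+\zeta\,\partial b$ shows that $b\mapsto\partial(\zeta b)$ projects $E$ onto $\ker\partial$, and the same is true modulo $h$. Hence the subalgebra $\Omega_h=\ker\partial$ is a flat deformation of the algebra generated by the traceless part of $\theta$, which is $\Omega$. By complete reducibility, $\Omega_h\cong\Omega[[h]]$ as a module. By (\ref{REcl}) it has $\pi=-\beta$. Replacing $R$ by $R^{-1}$ changes the sign of the last term in (\ref{REcl}) and gives $\pi=\beta$.

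The element $\zeta^2$ is invariant of degree two, so it is zero. Hence the graded commutator $[\zeta,\cdot]$ is an equivariant odd derivation of square zero. It is divisible by $h$, and it preserves $\ker\partial$ because $\partial\zeta=1$. By (\ref{REcl}), a constant multiple $d_h$ of $h^{-1}[\zeta,\cdot]$ satisfies $d_h\theta=\theta^2$ modulo $h$. Put
$$
a\bullet b=ab-\frac{hs}2(-1)^{|a|}(d_ha)(d_hb).
$$
Both $(a\bullet b)\bullet b'$ and $a\bullet(b\bullet b')$ are equal to
$$
abb'-\frac{hs}2\Big[(-1)^{|a|}(d_ha)(d_hb)b'+(-1)^{|a|+|b|}(d_ha)\,b\,(d_hb')+(-1)^{|b|}a\,(d_hb)(d_hb')\Big].
$$
So $(\Omega_h,\bullet)$ is an associative $H$-module algebra. On generators the new term adds $s\tr(x\theta^2)\tr(y\theta^2)$ to the bracket, which gives (\ref{quart}). $\square$

\section{Concluding Remarks and Discussion}

$\bullet$ Suppose that the right-invariant forms in a quantization admit a unital algebra homomorphism to $\mathbb C[[h]]$ which kills odd elements. This is the case if the product preserves the degree of forms. Applying the homomorphism to an anticommutator of generators gives $c=0$. By Theorems 1 and 3, such a quantization exists if and only if $G$ is of type $A$. This extends the obstruction of \cite{AIP} for $\g$-valued forms to the exceptional groups and to relations of any degree. A constant term, together with terms of degree four and higher, removes the obstruction.

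$\bullet\bullet$ The brackets $\pi_0\pm\beta$ on $SL(N)$ were found in \cite{AM}. By Lemma 3, for $c\ne0$ they are all equivalent to one another and to (\ref{expl}). So the sign of $\beta$ is an invariant only when $c=0$. For $sl(2)$ the term with $\rho$ in (\ref{expl}) vanishes, in agreement with \cite{AK}.

$\bullet\bullet\bullet$ No quantization has a nonzero derivation $\A_h\to\M_h$ commuting with both coactions. Indeed, its lowest nonzero coefficient in $h$ would contradict Theorem 2. On invariant forms the exterior derivative does survive. The element $\gamma=f_{ijk}\theta^i\theta^j\theta^k$ of $B$ is invariant, so $\gamma*b=\gamma b$ and $b*\gamma=b\gamma$. Its square is a scalar \cite{KS}. Hence $h^{-1}[\gamma,\cdot]$ is a covariant derivation of (\ref{star}) with square zero. Modulo $h$ it is a nonzero multiple of the derivation $\theta\mapsto\theta^2$.

$\bullet\bullet\bullet\bullet$ We have not classified the higher terms of degenerate structures on $SL(N)$, $N\geq3$, and we do not claim that the eight structures of Theorem 1 exhaust them. The argument of Lemma 3 does not apply there: $\chi$ is a deformation of $\beta$ which no change of generators removes. Triangular $r$-matrices are also outside the scope of this paper.

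\newpage
{\large\bf APPENDIX}
\appendix

\section{Invariant quadratic brackets}

We compute $\Hom_\g(S^2\g,\Lambda^2\g)$. For $sl(2)$ it is zero, since $\Lambda^2\g=\g$ and $S^2\g$ has components of dimensions $5$ and $1$.

Let the rank be at least $2$, let $\vartheta$ be the highest root, and let $\Sigma$ be the set of simple roots not orthogonal to $\vartheta$. The extended Dynkin diagrams show that $|\Sigma|=2$ in type $A$ and $|\Sigma|=1$ otherwise. We use two standard facts. First \cite{Ko},
$$
\Lambda^2\g=\g\oplus\bigoplus_{\alpha\in\Sigma}V(2\vartheta-\alpha).
$$
Second, $\g$ occurs in $\g\otimes\g$ with multiplicity $|\Sigma|$ \cite{PRV}.

For $\alpha\in\Sigma$, the weight space $2\vartheta-\alpha$ of $S^2\g$ is spanned by the product of the root vectors of $\vartheta$ and $\vartheta-\alpha$. It lies in the component $V(2\vartheta)$. So $V(2\vartheta-\alpha)$ does not occur in $S^2\g$. The only possible common component is $\g$, which occurs once in $\Lambda^2\g$ and hence $|\Sigma|-1$ times in $S^2\g$. The required dimension is $|\Sigma|-1$.

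\section{The quartic brackets on $SL(N)$}

Let $\pi=\pm\beta+s\chi$ and $Q=\tr(p\theta^2)$, so that $\pi(p)=\pm2\tr(p^2\theta^2)+sQ^2$. The matrix $Y=\pi(\theta,\theta(p))$ is
$$
Y=\pm\Big(p\theta^2+\theta^2p-\frac2NQ\Big)+sQ\theta^2 .
$$
Hence $\pi(\theta^2,\theta(p))=\theta Y-Y\theta=\pm[\theta,p\theta^2+\theta^2p]$. By cyclicity of the trace, $\pi(Q,\theta(p))=0$. Therefore
$$
\Jac_\pi(\theta(p),\theta(p),\theta(p))=6\tr(p^2\theta p\theta^2)-6\tr(p^2\theta^2p\theta).
$$
On the other hand,
$$
\varphi^L(\theta(p),\theta(p),\theta(p))=2\tr(p\theta-\theta p)^3=-6\tr(p^2\theta p\theta^2)+6\tr(p^2\theta^2p\theta).
$$
This proves (\ref{qp}).

Let $N\ge3$. By the first fundamental theorem of invariant theory, and since $\tr\theta=\tr\theta^2=0$, every equivariant map $\g\to\Omega^3$ is a multiple of $p\mapsto\tr(p\theta^3)$. Rescaling $\theta$ does not change $\beta$. So it suffices to consider $\psi(\theta(p))=\theta(p)+\lambda\tr(p\theta^3)+\dots$. With $Y$ computed for $\pi=\beta$, the quartic term of $\beta^\psi(p)$ is
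$$
2\lambda\tr\big(p(\theta^2Y-\theta Y\theta+Y\theta^2)\big)-4\lambda\tr(p^2\theta^4)
=4\lambda\Big(\tr(p\theta^2p\theta^2)-\frac{Q^2}N\Big).
$$
Take $p=\mathrm{diag}(1,-1,0,\dots,0)$. In terms of the matrix entries of $\theta$, the trace on the right contains the term $-2(\theta_{11}-\theta_{22})\theta_{12}\theta_{23}\theta_{31}$. The element $Q^2$ involves no diagonal entries, and it contains $4\theta_{12}\theta_{21}\theta_{13}\theta_{31}$. So the quartic term equals $\pm sQ^2$ only if $\lambda=s=0$.

\section{Flatness of the algebra (\ref{RE})}

We use the standard technique for reflection equation algebras (see \cite{GPS}). Let $F^k$ be the component of degree $k$ of the free algebra on the entries of $\theta$, and let $K\subset F^2$ be the span of the relations. Let $R_i$ be $R$ acting in the factors $i,i+1$ of $W=(\mathbb C^N)^{\otimes k}[[h]]$. Put
$$
\theta_{(1)}=\theta_1,\qquad\theta_{(i+1)}=R_i\theta_{(i)}R_i^{-1},\qquad\Theta=\theta_{(1)}\cdots\theta_{(k)} .
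$$
Modulo $h$ we have $\Theta=\theta_1\cdots\theta_k$. So $X\mapsto\tr(X\Theta)$ is an isomorphism $\End W\to F^k$.

By the braid relation, $R_i$ commutes with $\theta_{(j)}$ for $j\ne i,i+1$. Let
$$
Z_i=R_i\theta_{(i)}\theta_{(i+1)}+\theta_{(i)}\theta_{(i+1)}R_i^{-1}.
$$
Conjugation by $R_iR_{i+1}$ sends $Z_i$ to $Z_{i+1}$, and $Z_1R_1$ is the left side of (\ref{RE}). Hence the entries of $R_i\Theta+\Theta R_i^{-1}$ lie in $F^{i-1}KF^{k-i-1}$.

The span of these entries corresponds to the image of the operator $X\mapsto XR_i+R_i^{-1}X$. This operator is diagonalizable over $\mathbb C[[h]]$, with eigenvalues $0$ and $\pm(q+q^{-1})$. So its image is a direct summand. The case $k=2$ shows that $K$ is a direct summand, and hence so is $F^{i-1}KF^{k-i-1}$. The two summands are nested and agree modulo $h$, so they are equal. Therefore the component of degree $k$ of $E$ is
$$
\End W\Big/\sum_i\big\{XR_i+R_i^{-1}X\big\}\;\cong\;W^*\otimes_{\mathcal H_k}W .
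$$
Here the generators of the Hecke algebra $\mathcal H_k$ act on $W^*$ from the right by $R_i$, and on $W$ by $-R_i^{-1}$. Over $\mathbb C[[h]]$ the algebra $\mathcal H_k$ is isomorphic to $\mathbb C[S_k][[h]]$, a direct sum of matrix algebras. So $W$ is a projective $\mathcal H_k$-module, and the tensor product is free over $\mathbb C[[h]]$. Modulo $h$ the relations (\ref{RE}) are $\theta_1\theta_2+\theta_2\theta_1=0$, which proves the claim.

\end{document}
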